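\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Turaev genus, alternation number, and L-space surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct knots of Turaev genus one that no single crossing change turns into an alternating knot. Thus the alternation number can exceed the Turaev genus, and it is not invariant under mutation.
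\end{abstract}

\maketitle

\section{Introduction}

The Turaev genus and the alternation number both measure how far a knot $K$ is from being alternating. The Turaev genus $g_T(K)$ is the least genus of the surface that Turaev \cite{Tur} associated to a diagram of $K$. Kawauchi's alternation number $\alt(K)$ \cite{Kaw} is the Gordian distance from $K$ to the set of alternating knots. Both vanish exactly on alternating knots, and both are at most the dealternating number \cite{AK}. They also share their best known lower bounds. Abe \cite{Abe} showed that
$$\Big|\tau(K)+\frac{\sigma(K)}2\Big|,\qquad \frac{|s(K)+\sigma(K)|}{2},\qquad \Big|\tau(K)-\frac{s(K)}2\Big|$$
are at most $\alt(K)$. Dasbach and Lowrance \cite{DL} showed that they are at most $g_T(K)$, and asked how the two invariants compare. Later bounds of this kind appear in \cite{FPZ, JKK}.

Lowrance \cite{Low} answered half of the question: iterated Whitehead doubles of the figure-eight knot have alternation number one and unbounded Turaev genus. The other half is whether $\alt(K)\le g_T(K)$ for every knot, and to our knowledge it has remained open. There are two difficulties. One must rule out every alternating knot and every crossing change in every diagram. Moreover, Armond and Lowrance \cite{AL} proved that each knot of Turaev genus one is a mutant of an almost alternating knot, so no mutation invariant obstruction can detect a counterexample of Turaev genus one.

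Our goal is to show that the inequality fails. Let $T=[2]*[5]$ be a horizontal twist of two crossings placed above one of five crossings, and let $\overline T$ be its mirror image. For a positive multiple $k$ of $7$, let $K_k$ be the numerator closure of the tangle sum
$$\underbrace{(T+\overline T)+\cdots+(T+\overline T)}_{k}+[2k+13].$$

\begin{theorem}\label{thm:main}
For all sufficiently large $k$, the knot $K_k$ is hyperbolic and quasi-alternating, and
$$g_T(K_k)=1\qquad\text{and}\qquad \alt(K_k)\ge 2.$$
\end{theorem}

\begin{corollary}\label{cor:main}
Neither of the Turaev genus and the alternation number is bounded above by the other. The alternation number is not invariant under Conway mutation.
\end{corollary}

Our method treats one crossing change. We do not prove that $\alt-g_T$ is unbounded above, and we do not compute the threshold for $k$.

The proof sets the Alexander module against the double branched cover. Since $T$ and $\overline T$ alternate along $K_k$, the Alexander module has large rank at a certain $7$-adic value of $t$, and this survives a few crossing changes. The double branched cover does not see the order of the tangles. However, we show that it forces a nearby alternating knot to contain a long row of identical tangles, and such a row makes the rank too small.

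Several ideas come from earlier work. Combining Donaldson's theorem with correction terms to study a crossing change is due to Greene \cite{Gr2}. McCoy \cite{McC} used it to find the unknotting crossing in an alternating knot of unknotting number one. Section \ref{sec:simplify} follows his strategy and uses the moves of Tsukamoto \cite{Tsu}, with the changemaker condition replaced by a unimodality condition in the spirit of N\'emethi's graded roots \cite{Nem}. Kearton \cite{Kea} observed that mutation can change the Alexander module.

The paper is organized as follows. Section \ref{sec:color} studies colorings of $K_k$. Section \ref{sec:floer} contains the input from Heegaard Floer homology. In Section \ref{sec:lattice} we attach a lattice to a supposed crossing change, and in Section \ref{sec:simplify} we simplify the resulting alternating knot. In Section \ref{sec:tait} we reconstruct most of its Tait graph and prove Theorem \ref{thm:main}.

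\section{The knots and their colorings}\label{sec:color}

\subsection{Construction of the knots}
We write $[n]$ for the horizontal twist with $n$ crossings. For $n>0$, the strand entering each crossing from the upper left is the overstrand. The numerator closure $N(U)$ of a tangle joins the two top ends and the two bottom ends. The denominator closure $D(U)$ joins the two left ends and the two right ends. A tangle has an unreduced Conway fraction $n/d$ with $|n|=\det N(U)$ and $|d|=\det D(U)$, and
\begin{equation}\label{eq:det}
\det N(U_1+\cdots+U_m)=\Big|d_1\cdots d_m\sum n_i/d_i\Big|.
\end{equation}
The fraction of $T$ is $10/7$, and $D(T)$ is a $(2,7)$ torus knot.

Write $K=K_k$ and $r=2k+13$, so that $7\nmid r$. Each strand of $T$ joins a left end to the right end at the same height. Since $r$ is odd, $K$ is a knot, and we orient it so that both strands pass through each tangle from left to right. Its determinant is $7^{2k}r$. Its diagram is a cycle of $2k$ alternating tangles, with $[r]$ absorbed into a copy of $T$. The Turaev surface of such a diagram is a torus \cite{AL, Kim}, so $g_T(K)\le1$.

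\begin{lemma}\label{lem:qa}
The link $N(T+\overline T+\cdots+T+\overline T+[n])$, with $k$ copies each of $T$ and $\overline T$, is quasi-alternating whenever $|n|>2k$.
\end{lemma}
\begin{proof}
Consider the tangles $[2]*[b]$ for $1\le b\le5$, together with $[1]*[1]$, $[0]$, $[1]$ and $[2]$. Each non-integral one has a crossing whose two resolutions are in the list, and the pairs (numerator, denominator) add:
\begin{gather*}
(2b,b+2)=(2b-2,b+1)+(2,1)\quad(b\ge2),\\
(2,3)=(1,2)+(1,1),\qquad (1,2)=(0,1)+(1,1).
\end{gather*}
Resolve the copies of $T$ and $\overline T$ in this way. All fractions in the list lie in $[0,2]$, so the sum in \eqref{eq:det} always has the sign of $n$. Hence determinants add at each step. The process ends at $(2,m)$ torus links with $m\ne0$.
\end{proof}

\subsection{Colorings}
Let $t$ be a unit in a commutative ring. A \emph{coloring} of an oriented diagram labels the arcs by ring elements so that $x'=tx+(1-t)y$ at each crossing. Here $y$ is the overarc, and $x$ and $x'$ are the underarcs on its right and left. For a knot, the colorings modulo constants are the homomorphisms from the Alexander module. For $t=-1$ they are the Fox colorings.

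Suppose that a tangle has colors $a,b$ at its upper and lower left ends and $a',b'$ at its right ends. A loop around the two left ends is homotopic to a loop around the two right ends. So if both left ends point inward, then $a+tb=a'+tb'$. If they point in opposite directions, or if $t=-1$, then $a'-b'$ is a unit multiple of $a-b$.

Let $f(t)=t^5-t^4+t^3-t^2+2t-1$. Since $f(-1)=-7$ and $f'(-1)=16$, there is a root $t_0$ of $f$ in the $7$-adic integers $\Z_7$ such that $t_0+1$ has valuation one. Let $\Sigma(J)$ be the double branched cover of a knot $J$. Define
\begin{align*}
\nu(J)&=\dim_{\Q_7}\{\text{colorings with }t=t_0\}-1,\\
h(J)&=\log_7|H_1(\Sigma(J);\Z/49)|,\\
\eta(J)&=h(J)-2\nu(J).
\end{align*}
The number of Fox colorings modulo $49$ is $7^{h(J)+2}$. All three invariants are additive under connected sum.

\begin{lemma}\label{lem:eta}
Every knot has $\eta\ge0$. A crossing change alters $\nu$ by at most $1$ and $h$ by at most $2$.
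\end{lemma}
\begin{proof}
By duality, the Alexander module $A$ has rank $\nu$ at both $t_0$ and $t_0^{-1}$. The image of $A\otimes\Z_7$ in the sum of these two vector spaces is a free $\Z_7$-module $A'$ of rank $2\nu$. On it $t+1$ is diagonalizable over $\Q_7$, with eigenvalues $t_0+1$ and $t_0^{-1}+1$. So $A'/(t+1)$ has order $7^{2\nu}$ and is killed by $49$. It is a quotient of $H_1(\Sigma(J))$, so $2\nu\le h$.

One linear condition makes all colors at a given crossing equal, and such a coloring survives the crossing change. This gives the second claim.
\end{proof}

Call an oriented tangle without closed components \emph{left singular} if it has a nonzero coloring over $\Q_7$, with $t=t_0$, that vanishes at both left ends. Define \emph{right singular} similarly. A tangle is \emph{regular} if it is neither.

\begin{lemma}\label{lem:singular}
Let $U$ be an oriented tangle without closed components.
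\begin{enumerate}
\item If $7\nmid\det D(U)$, then $U$ is regular.
\item If $\det D(U)=7$, then $U$ is not both left and right singular. If in addition its left ends point in opposite directions, then it is regular.
\item The tangle $T$ is left singular and $\overline T$ is right singular.
\item A vertical twist of seven crossings is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The colorings vanishing at the left ends solve a square linear system. Its determinant $f_U(t)$ satisfies $|f_U(-1)|=\det D(U)$, because at $t=-1$ the matrix presents $H_1(\Sigma(D(U)))$. The same holds on the right, and $t_0\equiv-1\pmod 7$. This gives (1).

For (2), both strands join the left to the right, since $D(U)$ is a knot. Let $E$ be the exterior of $U$, and let $\partial_-E$ and $\partial_+E$ be the twice punctured left and right halves of the boundary sphere. The colorings vanishing on the left or right form the twisted cohomology $H^1(E,\partial_\mp E)$. Since $\chi(E,\partial_\pm E)=0$, Poincar\'e--Lefschetz duality shows that $U$ is right singular exactly when $f_U(t_0^{-1})=0$. If $t_0$ and $t_0^{-1}$ were both roots, then $49$ would divide $f_U(-1)$. When the left ends point in opposite directions, the relation between $a-b$ and $a'-b'$ makes left and right singularity equivalent.

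For (3), color the left ends of $T$ by $0$ and the left edge between the two twists by $m$. The twist $[2]$ gives the right edge between them the color $tm$. The twist $[5]$ gives it the color $(1-t+t^2-t^3+t^4-t^5)m$. These agree when $f(t)=0$. Mirroring replaces $t$ by $t^{-1}$, so $\overline T$ is right singular by the duality above.

For (4), by (2) we may assume that the left ends point the same way. Then $f_U$ is $4t-3$ or $3t-4$ up to a unit. The algebraic integer $t_0$ is neither $3/4$ nor $4/3$.
\end{proof}

\begin{corollary}\label{cor:near}
If $J$ is at most three crossing changes from $K$, then $h(J)\le2k+6$ and $\eta(J)\le12$.
\end{corollary}
\begin{proof}
Take nonzero colorings of $T$ and $\overline T$ that vanish on the left and on the right, respectively. By Lemma \ref{lem:singular}(2), each gives a nonzero solution of $a+t_0b=0$ at its other two ends. After scaling, they glue to a nonzero coloring of $T+\overline T$ that vanishes at all four ends. Hence $\nu(K)\ge k$. Also $h(K)\le2k$, as $\det K=7^{2k}r$. Now apply Lemma \ref{lem:eta}.
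\end{proof}

\subsection{Rows of tangles}
A $(2,7)$ torus knot has $h=1$ and hence $\eta=1$. So a knot $J$ has at most $\eta(J)$ such summands. There is a similar bound for tangles in a row.

\begin{proposition}\label{prop:row}
Let $J=N(U_1+\cdots+U_m)$ be a knot, and let $\mathcal I$ be a set of indices $i$ with $\det D(U_i)=7$. Suppose that one of the following holds.
\begin{enumerate}
\item Each $U_i$ with $i\in\mathcal I$ is regular.
\item Among the $U_i$ with $\min\mathcal I\le i\le\max\mathcal I$, none is left singular, or none is right singular.
\end{enumerate}
Then $|\mathcal I|\le\eta(J)+16$.
\end{proposition}
\begin{proof}
In case (2), by symmetry and a cyclic permutation, we may assume that none is left singular and that $\min\mathcal I=1$. Let $U=U_1+\cdots+U_m$. Replace each $U_i$ with $i\in\mathcal I$ by whichever of $[0]$ and $[1]$ joins its ends in the same way. This gives a tangle $U^-$ and a knot $J^-$.

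Let $\ell(U)$ be the dimension of the space of $t_0$-colorings vanishing on the left. We claim that $\ell(U^-)=\ell(U)$. In case (2), such colorings vanish on all tangles up to index $\max\mathcal I$, both before and after the replacement. In case (1), such a coloring is a sequence of colorings of the $U_i$ modulo constants whose differences $a-b$ match, starting from zero. For a regular tangle these form a line, on which the left and right differences are both nonzero. So replacing one regular tangle by another only rescales the colors to its right. This proves the claim.

Imposing two linear conditions in either direction gives $\nu(J)-1\le\ell(U)\le\nu(J)+3$, and likewise for $J^-$. Hence $\nu(J^-)\ge\nu(J)-4$.

Let $7^{\ell'(U)}$ be the number of Fox colorings modulo $49$ vanishing on the left. In the same way, $h(J)-2\le\ell'(U)\le h(J)+6$. Such a coloring has equal colors at each junction, so $\ell'$ is additive over the $U_i$, and $\ell'(U^-)=\ell'(U)-|\mathcal I|$. Hence $h(J^-)\le h(J)+8-|\mathcal I|$. Therefore $0\le\eta(J^-)\le\eta(J)+16-|\mathcal I|$.
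\end{proof}

\section{Surgeries between L-spaces}\label{sec:floer}

\subsection{Lattices and correction terms}
All lattices are positive definite. For a characteristic covector $c$ of a lattice $M$, put
$$\chi_c(x)=\tfrac12\big(c(x)-x\cdot x\big)\in\Z,\qquad\text{so that}\qquad |c-2x|^2=|c|^2-8\chi_c(x).$$
Call $c$ \emph{short} if $\chi_c\le0$.

Let $X$ be a positive definite four-manifold with $H_1(X)=0$ and intersection lattice $M$, bounded by a rational homology sphere $Y$. Then $\Spinc(Y)$ is the set of characteristic covectors modulo $2M$. Let $\mu_M(\s)$ be the minimum of $\frac14(|c|^2-\rk M)$ over the class $\s$. Ozsv\'ath and Szab\'o \cite{OS1} proved that
$$d(Y,\s)\le\mu_M(\s).$$
If equality holds for all $\s$, then $X$ is \emph{sharp}. Boundary sums of sharp manifolds are sharp.

The \emph{cut lattice} of a connected graph consists of the integer functions $x$ on its vertices, modulo constants, with norm $\sum_e dx(e)^2$.

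\begin{theorem}[Ozsv\'ath, Szab\'o \cite{OS2}]\label{thm:os}
The double branched cover of a quasi-alternating link is an L-space. Given a connected alternating diagram, the cover, with either orientation, bounds a sharp manifold whose lattice is the cut lattice of one of the two Tait graphs.
\end{theorem}

\subsection{The mapping cone}
A function $G\colon\Z\to\Z$ is \emph{unimodal} if every set $\{G\ge m\}$ is an interval. The computation of $d$ below follows Ni and Wu \cite{NW}.

\begin{proposition}\label{prop:cone}
Let $X_1$ be sharp, with boundary an L-space $Y_1$. Let $X$ be obtained by attaching a $2$-handle along a knot $J$. Suppose that $X$ is positive definite and that $Y=\partial X$ is an L-space. Let $M=H_2(X)$, and let $\alpha\colon M\to\Z$ be the coefficient of the new handle.
\begin{enumerate}
\item For each characteristic covector $c$, the function
$$G_c(l)=\max\{\chi_c(x):\alpha(x)=l\}$$
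is unimodal.
\item There is a class $\kappa\in H^2(Y)$ such that every orbit of $\kappa$ in $\Spinc(Y)$ contains some $\s$ with $\mu_M(\s)\le d(Y,\s)+2$.
\item If $J$ is Floer simple, then $X$ is sharp.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\s$ be the class of $c$. The covectors $c-2x$ with $\alpha(x)=l$ all restrict to one $\Spinc$ structure $\mathfrak t_l$ on the handle cobordism. The $\mathfrak t_l$ are all the extensions of $\s$. Put $\beta_l=d(Y_1,\mathfrak t_l)+\frac14(c_1(\mathfrak t_l)^2-1)$. Since $X_1$ is sharp,
\begin{equation}\label{eq:beta}
\beta_l=\tfrac14(|c|^2-\rk M)-2G_c(l),\qquad\text{and so}\qquad \min_l\beta_l=\mu_M(\s).
\end{equation}

We use the surgery formula of Ozsv\'ath and Szab\'o \cite{OS3}, in the graded form of \cite[Theorem 1.1]{HL}. Work over $\F=\Z/2$, and normalize $HF^-$ of an L-space to be generated in degree $d$. For $a\ll0\ll b$, the module $HF^-(Y,\s)$ is the homology of the cone of a map
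$$\bigoplus_{l=a}^bA_l\to\bigoplus_{l=a+1}^bB_l$$
with components $A_l\to B_l$ and $A_l\to B_{l+1}$. Here $H_*(B_l)\cong\F[U]$ is generated in degree $\beta_l-1$. The module $H_*(A_l)$ is the sum of $\F[U]$ and a torsion module. The two components act on the free summand by $U^{V_l}$ and $U^{H_l}$, so its generator has degree $\beta_l-2V_l=\beta_{l+1}-2H_l$.

The cokernel of the map on homology is torsion and embeds in the free module $HF^-(Y,\s)$. So it vanishes. It follows that
\begin{equation}\label{eq:HV}
\text{there are no $i<l$ with $H_i>0$ and $V_l>0$.}
\end{equation}
Indeed, modulo $U$, the $l-i$ modules $B_{i+1},\dots,B_l$ would be hit only by the $l-i-1$ free summands between them. An increase $\beta_i<\beta_{i+1}$ forces $H_i>0$, and a decrease $\beta_l>\beta_{l+1}$ forces $V_l>0$. So no increase of $\beta$ is followed by a decrease, which proves (1).

Now $HF^-(Y,\s)$ is the kernel of the map on homology. Its generator has a nonzero component in each free summand. Therefore
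\begin{equation}\label{eq:d}
d(Y,\s)=\min_l(\beta_l-2V_l)\ge\mu_M(\s)-2\max_l\min(V_l,H_l).
\end{equation}
If $J$ is Floer simple, its knot complex has one generator in each $\Spinc$ structure. Then $\min(V_l,H_l)=0$ for all $l$, which proves (3).

The complexes $A_l$, for all $\s$, are indexed by the relative $\Spinc$ structures on the exterior of $J$. Adding the meridian to such a structure lowers $V$ by $0$ or $1$ and does not lower $H$. Repeating this eventually makes $V=0$. Let $\kappa$ be the class of the meridian in $Y$, and fix an orbit. If $\min(V,H)$ vanishes throughout the orbit, we are done by \eqref{eq:d}. Otherwise, adding meridians produces a structure with $V=1$ and $H>0$. By \eqref{eq:HV}, it is the only one in its cone with $\min(V,H)>0$. Then \eqref{eq:d} gives (2).
\end{proof}

\subsection{A sharp filling of $\Sigma(K)$}
In $\Z^7$, let $\one=(1,\dots,1)$ and $\xi=(1,1,0,0,0,0,0)$. Call $\Z\one$ the \emph{line} and its orthogonal complement $A_6$ the \emph{chain}. Every short characteristic covector of either one is the restriction of a vector with entries $\pm1$. Put
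$$Z=(\Z^7)^{2k}\oplus\Z^{13},\qquad z=(\xi,\dots,\xi,1,\dots,1)\in Z.$$
Let $P\subset(\Z^7)^{2k}$ be the sum of the lines in $k$ of the factors and the chains in the other $k$. Let $\Lambda=P+\Z z$, a primitive sublattice of $Z$.

\begin{lemma}\label{lem:filling}
With one of its orientations, $Y=\Sigma(K)$ bounds a sharp manifold with lattice $\Lambda$.
\end{lemma}
\begin{proof}
Let $U$ be the sum of the $2k$ copies of $T$ and $\overline T$. Its double branched cover is the exterior of a knot $J$ in $Y_\infty=\Sigma(D(U))$, and $Y$ is an integral surgery on $J$. Orient $Y$ so that the framing is positive. The manifold $Y_\infty$ is a connected sum of $k$ copies of $L(7,1)$ with each orientation. So it bounds a sharp manifold with lattice $P$. The knot $J$ is a connected sum of knots $J_j$, one for each tangle.

By Lemma \ref{lem:qa}, the fillings of slope $n$ with $|n|>2k$ are L-spaces, while slope $0$ is the rational longitude. The L-space slopes form an interval \cite[Theorem 1.6]{RR}, so $\infty$ lies in its interior. The core of an interior L-space filling is Floer simple \cite[Section 3]{RR}. By Proposition \ref{prop:cone}(3), attaching the handle gives a sharp manifold, with lattice $P+\Z z'$ for some $z'$.

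Since $\det N(T+[n])=|7n+10|$, each $J_j$ has self-linking number $\pm10/7$ modulo $1$. The class $i\in\Z/7$ has norm $i^2/7$ for the line and $i(7-i)/7$ for the chain, modulo $1$. In both cases this forces $i=\pm2$. So after changing signs and adding an element of $P$ to $z'$, we may assume that $z'$ pairs with each summand as $\xi$ does. The projection of $z'$ to $P\otimes\Q$ then has norm $k(4/7+10/7)=2k$. The determinant is $7^{2k}r$, so $|z'|^2=2k+r=4k+13=|z|^2$.
\end{proof}

\section{The lattice of a crossing change}\label{sec:lattice}

Until the end of the proof, suppose that one crossing change turns $K$ into an alternating knot $K'$. The letter $C$ denotes a constant that is independent of $k$ and of the crossing change. Its value may increase from line to line.

\subsection{Construction of the lattice}
By the Montesinos trick, $Y$ is a half-integral surgery on a knot in $\Sigma(K')$. Reversing both orientations if necessary, we may assume that the slope exceeds the rational longitude. Let $X'$ be the sharp filling of $\Sigma(K')$ from Theorem \ref{thm:os}. Its lattice $L'$ is the cut lattice of a Tait graph $\Gamma'$.

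Write the slope as $m-\frac12$. Form the boundary sum of $X'$ with the disk bundle over $S^2$ of Euler number $2$, which is sharp. Then attach a handle along the surgery knot, with framing $m$, so that it links the $2$-framed unknot once. The result $\widehat X$ is positive definite and has boundary $\pm Y$.

Let $M=H_2(\widehat X)$, let $w\in M$ be the class of the sphere, and let $\alpha$ be the coefficient of the last handle. Then
\begin{equation}\label{eq:w}
\begin{gathered}
w\cdot w=2,\qquad\alpha(w)=0,\qquad\alpha(x)\equiv w\cdot x\pmod2,\\
L'=\{x\in M:\alpha(x)=w\cdot x=0\}.
\end{gathered}
\end{equation}
Proposition \ref{prop:cone} applies to $M$ and $\alpha$.

\subsection{Embedding the lattice}
Given a sublattice $\Omega\subset\Z^n$, call the coordinates on which $\Omega$ vanishes its \emph{tail}. If a set $S_j$ of seven coordinates is identified with the coordinates of $\Z^7$, write $y_j\in\Z^n$ for the copy of $y\in\Z^7$ supported on $S_j$.

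\begin{proposition}\label{prop:embed}
We have $M=\Omega^\perp$ for some sublattice $\Omega\subset\Z^n$ with the following structure. There are at most $2k$ \emph{good} indices $j$, each with a \emph{type} $I$ that is the line or the chain, and at least $k-C$ are of each type. They have pairwise disjoint sets $S_j$ of seven coordinates outside the tail. For good indices $i,j$ of the same type $I$:
\begin{enumerate}
\item $y_i-y_j\in M$ for all $y\in I$;
\item for each $x\in M$, the sums of the coordinates of $x$ over $S_i$ and over $S_j$ are congruent modulo $7$;
\item some $\lambda\in\Omega\otimes\R$ vanishes on $S_i\cup S_j$ and on at most $C$ other coordinates outside the tail.
\end{enumerate}
\end{proposition}

\begin{proof}
For a characteristic vector $c\in\Z^n$, put $\exc(c)=\frac18\sum(c_l^2-1)$. If $\exc(c)\le1$, then all entries of $c$ but at most one are $\pm1$. Call $\s$ \emph{nearly sharp} if $\mu_M(\s)\le d(\partial\widehat X,\s)+2$.

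\emph{Step 1: the case $\partial\widehat X=-Y$.}
Glue $\widehat X$ to the filling of Lemma \ref{lem:filling}. By Donaldson's theorem \cite{Don}, $M$ and $\Omega=\Lambda$ are orthogonal complements in some $\Z^n$. Put $\mathcal P=P$. If $\s$ is nearly sharp, short covectors of $M$ and $\Omega$ in the class $\s$ glue to a characteristic vector with $\exc\le1$.

\emph{Step 2: the case $\partial\widehat X=Y$.}
Let $\Omega$ be the orthogonal complement of $\Lambda$ in $Z$. Let $\mathcal P$ be the complement of $P$ in $(\Z^7)^{2k}$, again a sum of $k$ lines and $k$ chains. Thus $\Omega=\{x\in\mathcal P\oplus\Z^{13}:z\cdot x=0\}$.

The lattices $M$ and $\Lambda$ both present the linking form of $Y$, whose order is odd. So, as in \cite{Gr1}, we can glue $M$ to $\Omega$ in place of $\Lambda$ and obtain a unimodular lattice. Its characteristic classes on $\Omega$ are again labelled by $\Spinc(Y)$. We have $\mu_M\ge d=\mu_\Lambda$, and $\mu_\Lambda+\mu_\Omega\ge0$ because $Z$ is a standard lattice. So every characteristic vector of the new lattice has norm at least its rank. By Elkies' theorem \cite{Elk} it is $\Z^n$, and $M=\Omega^\perp$.

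A root lattice $A_m$ with $m\ge4$ embeds in $\Z^n$ only in the standard way, up to a signed permutation. So $A_{12}\subset\Omega$ determines coordinate vectors $\varepsilon_1,\dots,\varepsilon_{13}$ of $\Z^n$. Let $y$ be the generator of a line, or a simple root of a chain, in $\mathcal P$. Then $y-(z\cdot y)\varepsilon_1\in\Omega$ has norm at most $11$. Its pairings with $A_{12}$ show that its image has the component $-(z\cdot y)\varepsilon_1+m\sum\varepsilon_l$ on these coordinates, and its norm forces $m=0$. Hence the embedding of $\Omega$ extends to $\mathcal P\oplus\Z^{13}$.

Let $\s$ be nearly sharp. Let $c\in\Z^n$ be a characteristic vector of least excess in the class $\s$ on $\Omega$. Its excess exceeds the corresponding minimum in $Z$ by at most $1$. Let $e$ be the contribution of the thirteen coordinates to $\exc(c)$. Choose $x\in\mathcal P$ maximizing $\chi_c$ on $\mathcal P$. Then $c-2x$ is short on $\mathcal P$, so it agrees there with a vector of $(\Z^7)^{2k}$ with entries $\pm1$. Therefore $Z$ has a characteristic vector of excess $\chi_c(x)+e$ that agrees with $c$ on $\mathcal P\oplus\Z^{13}$. It follows that
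$$\exc(c-2x)=\exc(c)-\chi_c(x)\le e+1.$$
Replacing the thirteen coordinates of $c-2x$ by $1$ gives a characteristic vector with $\exc\le1$ that is congruent to $c$ on $\mathcal P$ modulo $2\mathcal P$.

\emph{Step 3: most summands of $\mathcal P$ are embedded in the standard way.}
This step applies to both cases. In the $j$th summand of $\mathcal P$, choose a vector $u_j$ that is congruent to $\one$ modulo $7$ in the original coordinates. For a line, take $u_j=\one$. For characteristic $c\in\Z^n$, put $\theta(c)=(c\cdot u_j)_j\in\F_7^{2k}$.

Modulo $7$ we have $u_j\cdot\mathcal P=0$ and $u_j\cdot z=2$. So $u_i-u_j$, corrected in the second case by a multiple of $7\varepsilon_1$, lies in $\Omega$ and pairs trivially with $\Omega$ modulo $7$. Hence $\theta$ induces an affine map $\Spinc(Y)\to\F_7^{2k}/\langle(1,\dots,1)\rangle$. It is onto, as one sees in $Z$. By Proposition \ref{prop:cone}(2) and Steps 1 and 2, there is a subspace $\Theta\subset\F_7^{2k}$ of dimension at most $2$ such that
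\begin{equation}\label{eq:cosets}
\text{every coset of $\Theta$ contains some $\theta(c)$ with $\exc(c)\le1$.}
\end{equation}

The chains of $\mathcal P$ embed in the standard way, on disjoint sets of coordinates. We consider three kinds of \emph{bad configuration}. For each we give values of $\theta$ that no $c$ with entries $\pm1$ on its support can take.
\begin{itemize}
\item A line whose generator $u_j$ has an entry other than $0,\pm1$. Then $c\cdot u_j$ is odd and less than $7$ in absolute value, so $\theta_j\ne0$.
\item Two lines whose generators have entries $0,\pm1$ and overlapping supports. If $\theta_i=\theta_j=0$, then $c$ agrees up to sign with each generator on its support. This contradicts $u_i\cdot u_j=0$.
\item A line $u_i$ whose support meets that of the $j$th summand, a chain. Then $u_i$ is $\pm\one$ on the support of the chain, so $\theta_i=0$ and $\theta_j\ne0$ cannot both hold.
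\end{itemize}
Suppose that there were $98$ bad configurations with disjoint supports. Assign two of them to each $\vartheta\in\Theta$. Choose $\theta_0$ so that, for each $\vartheta$, the vector $\theta_0+\vartheta$ takes the forbidden values on both configurations assigned to $\vartheta$. This contradicts \eqref{eq:cosets}.

Each coordinate is used by at most one chain and, by Bessel's inequality, by at most seven lines. So at most $C$ summands belong to bad configurations. Each of the others is embedded in the standard way in a set $S_j$ of seven coordinates that no other summand uses. Declare these indices good, and let the type of $j$ be the orthogonal complement of the $j$th summand in $\Z^7$.

\emph{Step 4: the three properties.}
In the first case, the pairing of $z$ with the $j$th summand forces $z$ to have norm at least $2$ on $S_j$. Equality holds only if $z$ restricts to $\xi$, after permuting coordinates if the summand is a line. Since $|z|^2=4k+13$, we can discard $C$ more indices so that $z$ equals $\xi$ on each $S_j$ and has at most $C$ other nonzero coordinates. This gives (1). Each $x\in M$ restricts on $S_j$ to an element of $I$, whose coordinate sum is divisible by $7$. This gives (2). For (3), take a generic vector in the span of the summands other than the $i$th and $j$th.

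In the second case (1) is clear. Each $x\in M$ has a common value $\zeta$ on the coordinates $\varepsilon_l$, and it restricts on $S_j$ to an element of $\zeta\xi+I$. This gives (2). For (3), take $y-(z\cdot y)\varepsilon_1$ with $y$ generic in the span of the other summands.
\end{proof}

Write $M=M_0\oplus\Z^{\mathrm{tail}}$. The lattice $M_0$ has no unit vectors, and it contains the vectors in (1).

\begin{lemma}\label{lem:isolate}
Let $\lambda\in\Omega\otimes\R$. Let $c\in\Z^n$ have entries $\pm1$, with $c_l$ the sign of $\lambda_l$ whenever $\lambda_l\neq0$. Then $\chi_c\le0$ on $M$. Equality holds exactly at those $x\in M$ with $x_l\in\{0,c_l\}$ for all $l$, and these are supported where $\lambda$ vanishes.
\end{lemma}
\begin{proof}
We have $\chi_c(x)=\frac12\sum(c_lx_l-x_l^2)$ and $x\cdot\lambda=0$.
\end{proof}

For generic $\lambda$, the maximizers of $\chi_c$ are just the sums of distinct tail vectors, with signs of our choice.

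\section{Simplifying the alternating knot}\label{sec:simplify}

The tail can be arbitrarily long, and $\alpha$ can be arbitrarily large on the vectors $y_i-y_j$. In this section we remove the difficulty by replacing $K'$ with a nearby alternating knot.

We use flypes, and we move connected summands from one place in a diagram to another. These operations preserve the knot type. They also preserve the cycles and cuts of the Tait graph, and hence its lattice and the covector $x\mapsto dx(e)$ of each edge.

\subsection{Marked graphs}
A \emph{marked graph} $(\Gamma,b)$ is a connected plane graph with an edge $b$ joining distinct vertices $u$ and $v$, such that the form
$$Q(x)=\sum_{e\ne b}dx(e)^2-b(x)^2,\qquad b(x)=x(u)-x(v),$$
is positive definite. Its \emph{lattice} is the group of integer functions on the vertices, modulo constants, with the form $Q$. Its \emph{diagram} is the alternating diagram with Tait graph $\Gamma$, with the crossing $b$ changed. For a characteristic covector $c$, put
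$$g_c(a)=\max\{\chi_c(x):b(x)=a\}.$$
The marked graph is \emph{admissible} if every $g_c$ is unimodal. A \emph{move} adds to $x$ the indicator function $1_A$ of a set of vertices. The next lemma is a standard argument in discrete convexity \cite{Mur}.

\begin{lemma}\label{lem:convex}
For a marked graph, $g_c(a)-a^2/2$ is concave. If $g_c$ is unimodal, then each set $\{\chi_c\ge m\}$ is connected by moves.
\end{lemma}
\begin{proof}
Put $\psi=\chi_c-b^2/2$. Given $x\ne y$, let $A$ be the set where $y-x$ is largest. Comparing the edges other than $b$ one at a time gives
\begin{equation}\label{eq:exchange}
\psi(x+1_A)+\psi(y-1_A)\ge\psi(x)+\psi(y).
\end{equation}
Suppose that $y$ maximizes $\psi$ in its level set of $b$, and that $b(x)\le b(y)$. Then $b(1_A)$ is $0$ or $1$. If it is $0$, the move $x\mapsto x+1_A$ does not decrease $\psi$, and it reduces the oscillation of $y-x$. When $b(x)=b(y)$, these moves lead from $x$ to $y$.

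When $b(x)<b(y)$ and $x$ is also a maximizer in its level set, they lead to a maximizer $x$ for which $b(1_A)=1$. If $b(y)=b(x)+2$, then \eqref{eq:exchange} is the asserted concavity. If $b(y)=b(x)+1$, it shows that $x+1_A$ is a maximizer in the level set of $y$. So maximizers in adjacent level sets are joined by moves through maximizers, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $(\Gamma,b)$ be admissible, with lattice $M_0\oplus\Z^m$, and suppose that $b$ does not vanish on $\Z^m$. Then its diagram is isotopic either to an alternating diagram with cut lattice $M_0\oplus\Z^m$, or to the diagram of an admissible marked graph with lattice $M_0\oplus\Z^{m-1}$.
\end{lemma}
\begin{proof}
If some edge is parallel to $b$, a flype and a Reidemeister II move cancel the two edges. This gives the first alternative, so assume that there is no such edge.

Suppose that $u$ and $v$ have distance at least $3$ in $\Gamma-b$. Then there is an $x$ with $b(x)=3$ and $|dx|\le1$ on $\Gamma-b$. Orient these edges so that $dx\ge0$, and let $c(y)=\sum_{e\ne b}dy(e)-3b(y)$. The concave function $g_c(a)-(a^2-3a)/2$ is at most $0$ and vanishes at $0$ and $3$. So $g_c$ takes the values $0,-1,-1,0$ at $a=0,1,2,3$, contradicting admissibility. Hence $b$ lies in a triangle $u,v,v_1$.

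By Lemma \ref{lem:isolate} and unimodality, the subset sums of the absolute values of $b$ on the basis of $\Z^m$ form an interval. So some unit vector $e\in\Z^m$ has $b(e)=1$. Then $de$ is $\pm1$ on $b$ and on exactly two other edges. These three edges form a minimal cut, because $Q$ is positive definite. The cut contains a second edge of the triangle, which by symmetry we take to be $uv_1$.

The side of the cut containing $u$ is attached to the rest of the graph only at $u$ and through the third edge. After moving summands and flyping the third edge past this side, we may assume that $u$ is trivalent, with neighbors $v$, $v_1$ and $v_2\ne v$. Then $e=1_u$. Normalizing $x(v)=0$ and writing $x_i=x(v_i)$, we have
\begin{multline*}
-x(u)^2+(x(u)-x_1)^2+(x(u)-x_2)^2\\
=(e\cdot x)^2+(x_1-x_2)^2-x_1^2-x_2^2.
\end{multline*}
This is the effect of a Reidemeister III move at $u$. It deletes $u$, adds an ordinary edge $v_1v_2$, and adds edges $vv_1$ and $vv_2$ of the opposite sign. The new edge $vv_1$ cancels the old one after a flype. We obtain a marked graph $(\Gamma_1,vv_2)$ with lattice $e^\perp=M_0\oplus\Z^{m-1}$.

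Let $c_1$ be characteristic for $\Gamma_1$, and put $c=c_1+e$. The set $\{\chi_{c_1}\ge l\}$ is the image of $\{\chi_c\ge l\}$ under forgetting the value at $u$. By Lemma \ref{lem:convex} it is connected by moves. A move changes $x(v)-x(v_2)$ by at most $1$, so the new marked graph is admissible.
\end{proof}

\subsection{Removing the tail}

\begin{proposition}\label{prop:simplify}
There is an alternating knot $K''$, at most three crossing changes from $K$, with a Tait graph $\Gamma$ whose cut lattice $L$ embeds isometrically in some $M_0\oplus\Z^m$ as follows. Write $i\sim j$ if the good indices $i,j$ have the same type $I$ and $y_i-y_j\in L$ for all $y\in I$. Then $\sim$ has at most $C$ classes.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:isolate} and Proposition \ref{prop:cone}(1), the subset sums of the values $|\alpha(e)|$ on the tail vectors $e$ form an interval. Since $M_0$ has no unit vectors, $w$ lies either in $M_0$ or in the tail.

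Suppose that $w\in M_0$. By \eqref{eq:w}, $\alpha$ is even on the tail, so it vanishes there. Take $K''=K'$ and $\varphi=\alpha$.

Suppose that $w=e_1-e_2$ lies in the tail, and write $M=M_1\oplus\langle e_1,e_2\rangle$. By \eqref{eq:w}, $\alpha(e_1)=\alpha(e_2)$ is odd and $\alpha$ is even on $M_1$. The interval property lets us assume that $\alpha(e_1)=1$. Write $\alpha=-2b$ on $M_1$. Then $x\mapsto x+b(x)(e_1+e_2)$ identifies $L'$ with the group $M_1$, carrying the form $x\cdot x+2b(x)^2$. If $b=0$, take $K''=K'$ and $\varphi=0$. Otherwise we claim that $b$ is an edge of $\Gamma'$ and that $(\Gamma',b)$ is admissible.

For $c$ characteristic on $M_1$, define $g_c$ as above, and let $G$ be the function of Proposition \ref{prop:cone}(1) for the covector $c+e_1-e_2$. Maximizing over the last two coordinates gives
\begin{equation}\label{eq:G}
G(l)=\max_a\big(g_c(a)-\lfloor(l+2a)^2/4\rfloor\big).
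\end{equation}

Suppose that some $x$ has $|dx|\le1$ on $\Gamma'$ and $b(x)\ge2$. Orient the edges so that $dx\ge0$, and let $c(y)=\sum_e dy(e)$. Then $g_c(a)\le a^2$, with equality at $0$ and at $b(x)$. By \eqref{eq:G} we have $G(-1)\ge2$, $G(0)=0$ and $G(1)\ge0$. Adding $2\alpha$ to the covector adds $l$ to $G(l)$ and destroys unimodality. So no such $x$ exists.

Write $b$ as an integer combination of vertices, with coefficient sum zero. Taking $x$ to be the indicator function of the positive vertices shows that $b(x)=x(u)-x(v)$ for some $u$ and $v$. Taking $x=1_u-1_v$ shows that $u$ and $v$ are adjacent. Thus $(\Gamma',b)$ is a marked graph with lattice $M_1$.

Suppose that some $g=g_c$ is not unimodal, and put $\delta(a)=g(a+1)-g(a)$. Choose $a<a'$ as close as possible with $\delta(a)<0<\delta(a')$. Lemma \ref{lem:convex} gives $\delta(l+1)\le\delta(l)+1$ for all $l$. So $\delta$ takes the values $-1,0,\dots,0,1$ on $[a,a']$. With $m=g(a+1)$, it also gives
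$$g(a+1+l)\le m+\tfrac12|l|(|l|+1)\le m+l^2\qquad\text{for all }l.$$
By \eqref{eq:G}, $G(-2a-2)\le m$, while $G(-2a)$ and $G(-2a'-2)$ are at least $m+1$. This contradiction proves the claim.

Now apply Lemma \ref{lem:reduce} repeatedly to $(\Gamma',b)$. The knot of the diagram stays fixed, and it is one crossing change from $K'$. If we reach an alternating diagram, let $K''$ be its knot and put $\varphi=0$. Otherwise we reach an admissible $(\Gamma,b)$ with lattice $M_0\oplus\Z^m$ and with $b=0$ on $\Z^m$. Let $K''$ be the alternating knot with Tait graph $\Gamma$. Embed its cut lattice by $x\mapsto(x,b(x),b(x))$, and put $\varphi=b$.

In every case $\varphi$ is a homomorphism on a lattice $M_0\oplus\Z^m$ that vanishes on $\Z^m$, and its values on the maximizers of any $\chi_c$ form an interval. Moreover $L$ contains every $x\in M_0$ with $\varphi(x)=0$ and $w\cdot x=0$.

Let $i,j$ be good of type $I$, and let $y\in I$ have entries $0,\pm1$. Apply Lemma \ref{lem:isolate} to the vector $\lambda$ of Proposition \ref{prop:embed}(3), with $c$ equal to $y_i-y_j$ on the support of that vector. The maximizers of $\chi_c$ include $0$ and $y_i-y_j$, and they have at most $C$ projections to $M_0$. Hence $|\varphi(y_i-y_j)|\le C$. Clearly $|w\cdot(y_i-y_j)|\le2$. Now fix $j$ and let $y$ run through a basis of $I$ with entries $0,\pm1$. These numbers take at most $C$ patterns as $i$ varies, and indices with the same pattern are equivalent.
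\end{proof}

\section{The Tait graph}\label{sec:tait}

We now find the tangles in the graph $\Gamma$. We identify $1$-chains with $1$-cochains, and a set of oriented edges with their sum. Cycles and coboundaries are then orthogonal complements. Blocks of $\Gamma$ are connected summands of $K''$, and we move them freely.

A \emph{column} is a path of seven edges, in $\Gamma$ or in its planar dual, whose interior vertices are bivalent. Columns with the same two distinct endpoints are vertical twists in a decomposition $K''=N(U_1+\cdots+U_m)$. So Corollary \ref{cor:near}, Lemma \ref{lem:singular}(4) and Proposition \ref{prop:row} give
\begin{equation}\label{eq:columns}
\begin{gathered}
\text{at most $28$ columns have the same two endpoints, and}\\
\text{at most $12$ blocks are $7$-cycles or $7$-fold edges.}
\end{gathered}
\end{equation}

Call a class of $\sim$ \emph{large} if it has at least $300$ elements. All but $C$ good indices lie in large classes, and we discard the rest.

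\subsection{From coordinates to edges}

\begin{lemma}\label{lem:edges}
There are pairwise disjoint sets $E_j$ of seven oriented edges, identified with $S_j$, with the following properties for distinct $i\sim j$ of type $I$. For $y\in I$, the coboundary $d(y_i-y_j)$ equals $y$ on $E_i$, equals $-y$ on $E_j$, and vanishes elsewhere. Modulo $7$, the chain $E_i-E_j$ is both a cycle and a coboundary.
\end{lemma}
\begin{proof}
If $y\in L$ has coordinates $0,\pm1$ in the ambient standard lattice, then $|dy|\le1$. Indeed, suppose that $|dy(e)|\ge2$. Let $x$ be the indicator function of a set $\{y\ge m\}$ separating the ends of $e$. Then $x\cdot(y-x)>0$ in the cut lattice, whereas $\sum x_l(y_l-x_l)\le0$ in the ambient coordinates.

Fix a large class, an index $j_0$ in it, and an edge $e$. For $y\in I$ with entries $0,\pm1$, the numbers $d(y_j-y_{j_0})(e)$ differ pairwise by at most $1$. Testing on $y_i+y_{i'}-y_j-y_{j'}$ shows that they are all equal, with at most one exception. Testing on $(y_i-y_j)\pm(y'_{i'}-y'_{j'})$ shows that the exceptional index does not depend on $y$. Let $E_j$ consist of the edges with exceptional index $j$. Each $e\in E_j$ defines a nonzero covector $\epsilon_e(y)=d(y_j-y_i)(e)$ on $I$, where $i\ne j$ is arbitrary. Computing the norms of the vectors $y_i-y_j$ gives
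$$\sum_{e\in E_j}\epsilon_e(y)^2=y\cdot y.$$

The covector $\epsilon_e$ is at most $1$ in absolute value on vectors with entries $0,\pm1$. For the line, this gives seven edges with $\epsilon_e(\one)=\pm1$. For the chain, the same test shows that $\pm\epsilon_e$ is a coordinate function. Evaluating the displayed identity on roots then shows that each coordinate occurs exactly once. Orient the edges to make the signs positive. Sets from different classes are disjoint, by the test on $(y_i-y_j)\pm(y'_{i'}-y'_{j'})$ once more.

Finally, choose $y\in I$ congruent to $\one$ modulo $7$. Then $d(y_i-y_j)\equiv E_i-E_j$. By Proposition \ref{prop:embed}(2), this is orthogonal to every coboundary modulo $7$.
\end{proof}

A \emph{star} on the vertices $v_+$ and $v_-$ consists of a third vertex, its \emph{center}, joined by $a$ edges to $v_+$ and by $7-a$ edges to $v_-$, where $0<a<7$. We also require that deleting these edges separates the center from $v_+$ and $v_-$.

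\begin{lemma}\label{lem:stars}
There are vertices $v_\pm$ such that at least $k-C$ of the sets $E_j$ of line type are stars on $v_\pm$. They have distinct centers and the same unordered pair $\{a,7-a\}$.
\end{lemma}
\begin{proof}
Fix a large class of line type. The differences $E_i-E_j$ are coboundaries, so
\begin{equation}\label{eq:same}
\text{a cycle has the same inner product with every $E_j$ in the class.}
\end{equation}
In particular $E_j$ contains no directed cycle. By Lemma \ref{lem:edges}, the boundary $\partial E_j$ is independent of $j$ modulo $7$. Call the vertices where it is nonzero \emph{hubs}. A hub meets every $E_j$, so there are at most $14$ hubs. A source or sink of $E_j$ that is not a hub meets all seven edges.

Suppose that there are no hubs. Then each $E_j$ consists of seven parallel edges. If all cycles are orthogonal to the $E_j$, then each $E_j$ is a block. Otherwise, by \eqref{eq:same}, every other path between the ends of $E_j$ meets all the other sets $E_i$. So just one of the seven regions cut out by $E_j$ contains such a path. After we move blocks, $E_j$ is dual to a column. These columns have the same endpoints, because $E_i-E_j$ is dual to a cycle. Both alternatives contradict \eqref{eq:columns}.

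So there are hubs, and at least two, since the coefficients of a boundary sum to zero. By \eqref{eq:same}, two sets $E_i$ and $E_j$ cannot contain directed paths from the same hub to the same other hub. Hence all but $14\cdot13$ of the sets have a source or sink that is not a hub. This vertex, the center, meets all seven edges. Their other ends are exactly the hubs, with multiplicities determined up to sign by $\partial E_j$ modulo $7$. Two such sets have different centers, by \eqref{eq:same} applied to a cycle of length two. Since $\Gamma$ contains no $K_{3,3}$, there are exactly two hubs $v_\pm$.

A simple cycle has at most four edges at the hubs, so it misses one of these sets. By \eqref{eq:same}, every cycle is orthogonal to every $E_j$ in the class. Thus $E_j=dx_j$ for some $x_j\in L$, and the sets with centers are stars.

It remains to see that there is only one large class of line type. We have $x_i-x_j=\one_i-\one_j$, so $x_j=\one_j+q$ with $q$ independent of $j$. Both $x_j$ and $\one_j$ have norm $7$. Hence $|q|^2\le28$ and $2q\cdot\one_j=-|q|^2$ for all $j$ in the class. The support of $q$ misses some $S_j$, so $q=0$. Thus $\one_j\in L$ for each $j$ in any large class of line type, and all such indices are equivalent.
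\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Move blocks so that the center of each star has no other edges and its parallel edges are adjacent. The stars cut the rest of $\Gamma$ into \emph{sectors}, which meet only at $v_\pm$. Correspondingly,
\begin{equation}\label{eq:band}
K''=N(U_1+B_1+U_2+B_2+\cdots),
\end{equation}
where the $U_i$ come from the stars and the $B_i$ from the sectors. Up to a common mirror image, each $U_i$ is $[a]*[7-a]$ or $[7-a]*[a]$. In particular $\det D(U_i)=7$. Call a sector $B$ \emph{degenerate} if $7$ divides $\det D(B)$. We show that at most $C$ sectors are degenerate.

Let $\mathcal V$ be the space of $\F_7$-valued functions on the vertices that vanish at $v_\pm$ and are harmonic elsewhere. It is the direct sum of a one-dimensional space for each star and a space $\mathcal V_B$ for each sector. By the matrix-tree theorem, $\mathcal V_B\ne0$ exactly when $B$ is degenerate. One more linear condition makes a function in $\mathcal V$ harmonic everywhere. So by Corollary \ref{cor:near},
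$$\dim\mathcal V\le\dim H_1(\Sigma(K'');\F_7)+1\le2k+7.$$
Therefore $\dim\bigoplus\mathcal V_B\le k+C$.

Let $i\sim j$ be of chain type. By Lemma \ref{lem:edges}, $E_i-E_j$ is, modulo $7$, the coboundary of a harmonic function. This function is constant on the stars, so we may take it in $\bigoplus\mathcal V_B$. Such functions span a subspace of dimension at least $k-C$, and they vanish on each sector that contains no edge of a set of chain type. Hence at most $C$ of those sectors are degenerate.

Next we show that only $C$ sectors do contain such an edge. Fix a large class of chain type and an index $j$ in it. At most seven sectors meet $E_j$. Let $B$ be any other sector that meets some $E_i$ with $i\sim j$, and let $\overline B$ be $B$ with $v_+$ and $v_-$ identified.

A cycle of $\overline B$ closes up through a star to a cycle of $\Gamma$ that misses $E_j$. This cycle is orthogonal to $d(y_i-y_j)$ for all $y\in A_6$. So every cycle of $\overline B$ is constant on $E_i$. On the other hand, $E_i-E_j$ is a cycle modulo $7$, so the graph $E_i\cap B$ has no vertex of degree one other than $v_\pm$. It therefore contains a simple cycle of $\overline B$, which must be all of $E_i$. As every cycle is constant on it, $E_i$ is a block of $\overline B$. Thus $E_i$ is either a $7$-cycle that is a block of $\Gamma$, or, after moving blocks, a column from $v_+$ to $v_-$. By \eqref{eq:columns} this happens for at most $40$ sectors. There are at most $C$ classes, so the claim follows.

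Consequently \eqref{eq:band} contains a row of at least $(k-C)/(C+1)$ consecutive tangles $U_i$ separated only by nondegenerate sectors. These sectors are regular by Lemma \ref{lem:singular}(1). If the two strands at the junctions of \eqref{eq:band} point in opposite directions, the $U_i$ are regular by Lemma \ref{lem:singular}(2). Otherwise the strands point the same way at every junction. Then the $U_i$ are the same oriented tangle up to rotation about the horizontal axis. So by Lemma \ref{lem:singular}(2), none of them is left singular or none is right singular. In either case Proposition \ref{prop:row} and Corollary \ref{cor:near} bound the length of the row by $28$. This is a contradiction for large $k$.

Hence no crossing change turns $K$ into an alternating knot. In particular $K$ is not alternating, since otherwise changing a nugatory crossing would do so. Thus $\alt(K)\ge2$ and $g_T(K)=1$.

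The knot is quasi-alternating by Lemma \ref{lem:qa}. The double branched cover of $T$ is Seifert fibered over the disk with two exceptional fibers, and its fiber has slope $0$. The cover $\Sigma(K)$ is obtained by gluing $2k$ such pieces to a circle bundle over a planar surface, whose fiber has slope $\infty$. So $\Sigma(K)$ is irreducible and not Seifert fibered, and $K$ is prime and not a torus knot. A prime knot of Turaev genus one is a torus knot or hyperbolic, by Adams \cite{Ad} (see \cite[Section 3]{Low}). Therefore $K$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main} gives knots with $g_T<\alt$, and Lowrance \cite{Low} gave knots with $\alt<g_T$. By \cite[Corollary 1.3]{AL}, a sequence of mutations takes $K_k$ to an almost alternating knot, whose alternation number is one. Some mutation in the sequence must change the alternation number.
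\end{proof}

We close with a remark on the order of the tangles. It enters the proof of $\alt(K)\ge2$ only through the bound $\nu(K)\ge k$ in Corollary \ref{cor:near}. That bound fails for the almost alternating mutant, in which all copies of $T$ come first. It is natural to expect that $\alt(K_k)$ tends to infinity. Proving this will need a new idea, because two crossing changes can give an indefinite cobordism between the double branched covers.

\end{document}
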